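\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}\newcommand{\sN}{\mathsf N}
\newcommand{\bn}{\mathbf n}\newcommand{\br}{\mathbf r}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

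\title{Sharp stability of regularized combined field integral equations for acoustic transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boubendir, Dom\'{\i}nguez, Levadoux and Turc proved that their Generalized Combined Source Integral Equations (GCSIE) for acoustic transmission problems are invertible on smooth interfaces in two and three dimensions. We determine the size of the inverse. For a smooth interface between media with different wave speeds, in any dimension, its norm at high frequency is comparable from above and below to the normalized cut-off resolvent of the transmission problem. These equations therefore have no spurious quasi-resonances and lose no power of the frequency. After two entries of the regularizing operator are multiplied by $\pm i$, the inverse is bounded by the physical solution operator on every Lipschitz interface, with a constant independent of the wavenumbers and of the density ratio. Up to such a constant, no representation of the fields by layer potentials is more stable.
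\end{abstract}

\section{Introduction}

A boundary integral formulation of a scattering problem should be uniquely solvable at all frequencies. At high frequencies one wants more: the inverse of the integral operator should be large only when the scattering problem itself is close to a resonance. The classical formulations of transmission problems meet the first requirement but not the second. Their inverses involve a second transmission problem in which the two media are interchanged, and this problem may trap waves when the physical one does not. The corresponding fictitious eigenvalues were observed in~\cite{MNN}. Hiptmair, Moiola and Spence~\cite{HMS} explained the resulting \emph{spurious quasi-resonances}. They proved superalgebraic growth of the inverse of the first kind operator, and observed the same peaks numerically for the second kind operator. Their remedy is an overdetermined system of four equations in two unknowns, whose pseudo-inverse is bounded by the physical solution operator. They did not investigate indirect formulations.

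The GCSIE of Boubendir, Dom\'{\i}nguez, Levadoux and Turc~\cite{BDLT} are square indirect systems of the second kind. They are built from a regularizing operator that involves layer operators with complex wavenumbers, and they perform well in computations~\cite{BBLT}. The main theorem of~\cite{BDLT} states that they are invertible on smooth interfaces in dimensions two and three. Dom\'{\i}nguez, Lyon and Turc~\cite{DLT} extended the invertibility to Lipschitz interfaces. These results, like the recent one of~\cite{Mat} for a Burton--Miller formulation, rest on the Fredholm alternative and do not estimate the inverse. Frequency-explicit estimates are available for impenetrable obstacles~\cite{CM,BSW,GMS}. For transmission problems we know of no earlier square system for which a bound like that of~\cite{HMS} has been proved.

We prove two such results. Let $\cD$ be the GCSIE operator, let $\cS$ map the transmission data to the Cauchy data of the solution, and let $\rho(k)$ be the norm of the cut-off resolvent at frequency $k$, normalized so that $\rho\asymp1$ in free space. For a smooth interface and distinct wave speeds, Theorem~\ref{thm:main} states that
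\[
\|\cD^{-1}\|\asymp\|\cS\|\asymp\rho(k).
\]
This holds for all the regularizing operators in the main theorem of~\cite{BDLT}, with complex wavenumbers proportional to $k$, and in all the Sobolev spaces considered there. No convexity or nontrapping hypothesis is made. For a Lipschitz interface we multiply the off-diagonal entries of the simplest regularizing operator by $\pm i$. Theorem~\ref{thm:lip} then gives $\|\cD^{-1}\|\le C_\Gamma\|\cS\|$ for \emph{all} positive wavenumbers and density ratios, where $C_\Gamma$ depends only on the interface. It also shows that this formulation is optimal among all those based on layer potentials. It is natural to ask whether the condition number can be bounded as well. For these equations it cannot: we prove that $\|\cD\|\gtrsim k^{1/3}$ on every smooth interface.

Several ingredients have a history. Imaginary coupling goes back to Brakhage and Werner~\cite{BW}. It was combined with coercive regularizing operators in~\cite{BH}, and with operators of imaginary wavenumber in~\cite{Cl,GMS} among others. Inverses of integral operators are expressed through a physical and an auxiliary problem in~\cite{BSW,HMS}. The combination of Rellich identities that we use on Lipschitz interfaces comes from~\cite{EFV,MS}. The separate treatment of propagating, glancing and evanescent tangential frequencies is familiar from~\cite{CPV}.

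Section~\ref{sec:setting} fixes notation, and Section~\ref{sec:gcsie} reduces the stability of the GCSIE to one a priori estimate. Section~\ref{sec:lip} treats Lipschitz interfaces. For smooth interfaces, Section~\ref{sec:approx} constructs approximate solutions, Section~\ref{sec:cauchy} compares $\cS$ with the resolvent, and Section~\ref{sec:main} proves the main theorem.

\section{Integral equations of acoustic transmission}\label{sec:setting}

\subsection{The transmission problem and its solution operators}

Let $d\ge2$ and let $D_2\subset\mathbb R^d$ be a bounded Lipschitz open set with boundary $\Gamma$, exterior normal $\bn$ and connected exterior $D_1$. Fix balls with $\overline{D_2}\subset B'\Subset B$. The wavenumber in $D_j$ is $k_j>0$ and the density ratio is $\nu>0$. Given a reference frequency $k\ge1$, we put
\[
h=1/k,\qquad n_j=k_j/k,\qquad L_z=h^2\Delta+z^2,\qquad
\gamma^ju=(\gamma_D^ju,\,h\gamma_N^ju),\qquad M=\diag(1,\nu),
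\]
where $\gamma^j_D,\gamma^j_N$ are the Dirichlet and Neumann traces from $D_j$, the latter taken along $\bn$. For $f\in X:=H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma)$ and $F\in L^2(B)$, extended by zero, the transmission problem is
\begin{equation}\label{eq:TP}
L_{n_j}u^j=hF\ \text{ in }D_j,\qquad \gamma^1u^1-M\gamma^2u^2=f,\qquad u^1\text{ outgoing}.
\end{equation}
Scattering of an incident field corresponds to $F=0$ and $f=-\gamma^1u^{inc}$. It is classical that \eqref{eq:TP} has a unique solution. If $f\in X_+:=H^1(\Gamma)\times L^2(\Gamma)$, then its Cauchy data lie in $X_+$~\cite[Lemma~2.2]{MS}.

In all Sobolev norms each derivative carries a factor $h$, and $\|U\|_{m,B}$ denotes the norm of $H^m_h(B\setminus\Gamma)$. On $H^{1/2}(\Gamma)$ we use
\[
\|a\|_{1/2}^2=\tfrac k2\min\{\|U\|^2_{H^1_h(\mathbb R^d)}:U|_\Gamma=a\},
\]
which is equivalent, uniformly in $k$, to the interpolation norm between $L^2(\Gamma)$ and $H^1_h(\Gamma)$. The norm $\|\cdot\|_{-1/2}$ is its dual. For $w=(a,b)\in X$ and $y=(y_1,y_2)\in Y:=X\times X$ let
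\[
\|w\|^2=\|a\|_{1/2}^2+\|b\|_{-1/2}^2,\qquad
|w|^2=\frac{\nu\|a\|^2_{1/2}+\|b\|^2_{-1/2}}{1+\nu},\qquad
|y|^2=\|y_1\|^2+\nu\|y_2\|^2 .
\]
Operator norms on $X$ and $Y$ refer to $|\cdot|$. This choice matters only for uniformity in $\nu$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $k$ and of the functions involved, but may depend on $\Gamma,B,B',n_1,n_2,\nu$ and other fixed parameters.

We measure the stability of \eqref{eq:TP} in two ways. For $F=0$ we define $\cS:X\to Y$ by $\cS f=(\gamma^1u^1,-\gamma^2u^2)$. For $f=0$ we define
\[
\rho=\rho(k)=1+\sup\{\|u\|_{1,B}:\|F\|_{0,B}\le1\}.
\]
Thus $\rho-1$ is $k$ times the norm of the cut-off resolvent from $L^2$ to $H^1_h$.

\subsection{Layer potentials and Calder\'on projectors}

Let $\la\cdot,\cdot\ra$ be the sesquilinear pairing on $\Gamma$, and set
\[
\omega\big((a,b),(a',b')\big)=\int_\Gamma(ab'-ba'),\qquad q(a,b)=\Im\la b,a\ra .
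\]
The bilinear form $\omega$ identifies $X$ with its dual. The transpose of an operator with respect to $\omega$ is denoted by $\dagger$. Let $SL_\kappa,DL_\kappa$ be the layer potentials of wavenumber $\kappa$, and let $S_\kappa,K_\kappa,K_\kappa^\top,N_\kappa$ be the single layer, double layer, adjoint double layer and hypersingular operators, with the signs of~\cite{BDLT}. Put
\[
V_\kappa(a,b)=DL_\kappa a-k\,SL_\kappa b,\qquad
A_\kappa=\begin{pmatrix}K_\kappa&-kS_\kappa\\ hN_\kappa&-K_\kappa^\top\end{pmatrix},\qquad
P_\kappa^\pm=\tfrac12I\pm A_\kappa .
\]
A subscript $j$ stands for $\kappa=k_j$. We use the following standard facts~\cite{McL}. One has $\gamma^1V_\kappa=P^+_\kappa$ and $\gamma^2V_\kappa=-P^-_\kappa$. The operators $P^+_\kappa$ and $P^-_\kappa$ are complementary projections onto the Cauchy data of outgoing exterior solutions and of interior solutions. Moreover $A_\kappa^\dagger=-A_\kappa$, so that $(P^\pm_\kappa)^\dagger=P_\kappa^\mp$. For $\kappa>0$, Green's identity and the radiation condition give
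\begin{equation}\label{eq:flux}
q=0\ \text{ on }\Ran P_\kappa^-,\qquad q\ge0\ \text{ on }\Ran P_\kappa^+ .
\end{equation}

Suppose that $L_nv=hF$ in $D_j\cap B'$, with $n>0$, and that $v$ vanishes by convention on the other side of $\Gamma$. The trace theorem and Green's identity give
\begin{equation}\label{eq:trace}
\|\gamma^jv\|\lesssim k^{1/2}\big(\|v\|_{1,B'}+\|F\|_{0,B'}\big).
\end{equation}
If $\gamma^jv=(a,b)\in X_+$ and $\mathbf Z$ is a smooth real vector field with compact support in $B'$, the Rellich identity (see \cite[\S4]{MS} for its justification on Lipschitz domains) shows that
\[
\cR_n(a,b):=\int_\Gamma(\mathbf Z\cdot\bn)\big(|b|^2-|h\nabla_\Gamma a|^2+n^2|a|^2\big)+2\Re\big(b\,\mathbf Z\cdot h\nabla_\Gamma\bar a\big)
\]
satisfies
\begin{equation}\label{eq:rellich}
|\cR_n(a,b)|\lesssim\|v\|_{1,B'}^2+\|F\|_{0,B'}^2 .
\end{equation}

\section{Regularized combined source integral equations and a criterion for their stability}\label{sec:gcsie}

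For $y\in Y$, the fields $u^j=V_jy_j$ in $D_j$ solve \eqref{eq:TP} with $F=0$ and
\[
f=\cT y:=P_1^+y_1+MP_2^-y_2 .
\]
Unique solvability of \eqref{eq:TP} therefore gives
\begin{equation}\label{eq:TS}
\cT\cS=I,\qquad \cS\cT y=(P_1^+y_1,P_2^-y_2),\qquad
\cN:=\ker\cT=\Ran P_1^-\times\Ran P_2^+ .
\end{equation}
Every indirect formulation that represents $u^j$ by layer potentials of wavenumber $k_j$ has the form $\cT\cG'$, where $\cG'$ maps the unknowns into $Y$. Define
\[
\beta=\sup_{|f|=1}\ \inf\{|y|:\cT y=f\}.
\]
Then
\begin{equation}\label{eq:beta}
\beta\le\|\cS\|,\qquad\text{and}\qquad
\beta\le\|\cG'\|\,\|(\cT\cG')^{-1}\|\quad\text{whenever $\cT\cG'$ is invertible}.
\end{equation}

The GCSIE operator associated with a bounded regularizing operator $R$ on $X$ is
\[
\cD=\cT\cG,\qquad \cG w=\big(Rw,\,M^{-1}(I-R)w\big).
\]
Apart from the factor $h$ in the Neumann data, this is the operator of~\cite{BDLT}. The regularizing operators in the main theorem of that paper are
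\begin{equation}\label{eq:Rorig}
R=\frac1{1+\nu}\begin{pmatrix}\nu I+c_1K_{\kappa_2}&-2kS_{\kappa_1}-c_2kS_{\kappa_2}K_{\kappa_2}^\top\\[2pt]
2\nu hN_{\kappa_1}+\nu c_2hN_{\kappa_2}K_{\kappa_2}&I-c_1K_{\kappa_2}^\top\end{pmatrix},
\end{equation}
where $c_1\in\{0,\frac{4\nu}{1+\nu}\}$, $c_2\in\{0,\frac{4(1-\nu)}{1+\nu}\}$, $\Re\kappa_1,\Im\kappa_1>0$ and $\kappa_2\in i(0,\infty)$. The identity $R+R^\dagger=I$ means that $R_{11}+R_{22}^\top=I$ and that $R_{12},R_{21}$ are symmetric. It holds for \eqref{eq:Rorig} because $KS=SK^\top$ and $NK=K^\top N$.

\begin{lemma}\label{lem:criterion}
Suppose that $R+R^\dagger=I$ and that, for some $c>0$,
\begin{equation}\label{eq:apriori}
|w|\le c\,\dist(\cG w,\cN)\qquad\text{for all }w\in X.
\end{equation}
Then $\cD$ is invertible on $X$, and
\[
\|\cG\|^{-1}\beta\le\|\cD^{-1}\|\le c\beta,\qquad
c^{-1}\|\cT\|\le\|\cD\|\le\|\cG\|\,\|\cT\| .
\]
\end{lemma}

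\begin{proof}
By \eqref{eq:apriori}, $\cG$ is injective and the sum $\Ran\cG+\cN$ is direct and closed. To see that it is dense, suppose that $y'$ annihilates it under the duality $\omega(y_1,y_1')-\omega(My_2,My_2')$. Since $y'$ annihilates $\cN$ and $(P^\pm)^\dagger=P^\mp$, we have $P_1^+y_1'=P_2^-y_2'=0$. Thus $y'\in\cN$. Since $y'$ annihilates $\Ran\cG$ and $R^\dagger=I-R$, we have $(I-R)y_1'=RMy_2'$. This says that $y'=\cG(y_1'+My_2')$. Hence $y'=0$, and $Y=\Ran\cG\oplus\cN$.

Define $W:Y\to X$ by $y-\cG Wy\in\cN$. Then $\|W\|\le c$ by \eqref{eq:apriori}, and $\cD W=\cT$. So $\cD$ is surjective and $\|\cT\|\le c\|\cD\|$. It is injective by \eqref{eq:apriori}. Whenever $\cT y=f$ we have $\cD^{-1}f=Wy$, which gives $\|\cD^{-1}\|\le c\beta$. The other two inequalities follow from $\cD=\cT\cG$.
\end{proof}

\section{Construction of a regularizing operator in the case of Lipschitz interfaces}\label{sec:lip}

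The uniqueness proof in~\cite{BDLT} uses the positivity of $\Im S_{\kappa_1}$ and $\Im N_{\kappa_1}$. These imaginary parts are two orders smoother than the operators themselves, so they do not control the norm of $X$. To obtain full control we take $c_1=c_2=0$ and $\kappa_1=ik$ in \eqref{eq:Rorig}, and multiply the off-diagonal entries by $i$ and $-i$:
\begin{equation}\label{eq:Rrot}
R=\frac1{1+\nu}\begin{pmatrix}\nu I&-i\sS\\ i\nu\sN&I\end{pmatrix},\qquad
\sS=2kS_{ik},\qquad \sN=-2hN_{ik}.
\end{equation}
The operators $\sS$ and $\sN$ are real and symmetric, so again $R+R^\dagger=I$.

\begin{lemma}\label{lem:theta}
There is $\theta\in(0,1]$, depending only on $\Gamma$, such that for all $k\ge1$
\[
\la\sS b,b\ra=\|b\|_{-1/2}^2=\|\sS b\|_{1/2}^2,\qquad
\theta\|a\|_{1/2}^2\le\la\sN a,a\ra\le\|a\|_{1/2}^2,\qquad
\|\sN a\|_{-1/2}\le\|a\|_{1/2}.
\]
\end{lemma}

\begin{proof}
The minimizer in the definition of $\|a\|_{1/2}$ is $U=SL_{ik}S_{ik}^{-1}a$, and Green's identity gives $\|a\|_{1/2}^2=\la\sS^{-1}a,a\ra$. This proves the first assertion. Likewise $U'=DL_{ik}a$ minimizes the norm of $H^1_h(\mathbb R^d\setminus\Gamma)$ among functions with Dirichlet jump $a$, and $\la\sN a,a\ra=2k\|U'\|^2_{H^1_h(\mathbb R^d\setminus\Gamma)}$. Comparing $U'$ with the function equal to $U/2$ in $D_1$ and to $-U/2$ in $D_2$ gives $0\le\sN\le\sS^{-1}$, and hence both upper bounds.

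Stein's extension operators~\cite{St} for $D_1$ and $D_2$ are bounded on $L^2$ and on $H^1$. They are thus bounded on $H^1_h$, uniformly for $h\le1$. The difference of the extensions of $U'|_{D_1}$ and $U'|_{D_2}$ has trace $a$, which gives the lower bound.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $\Gamma$ be Lipschitz, $d\ge2$, and let $k_1,k_2,\nu>0$ and $k\ge1$ be arbitrary. The GCSIE operator associated with \eqref{eq:Rrot} is invertible on $X$, and
\[
\frac{\beta}{\sqrt2}\le\|\cD^{-1}\|\le\frac2\theta\,\beta\le\frac2\theta\,\|\cS\| .
\]
Moreover, every invertible formulation $\cT\cG'$ satisfies
$\|\cD^{-1}\|\le\frac2\theta\|\cG'\|\,\|(\cT\cG')^{-1}\|$.
\end{theorem}

\begin{proof}
For $w=(a,b)$, the components of $y=\cG w$ are
\[
y_1=\frac{(\nu a-i\sS b,\ b+i\nu\sN a)}{1+\nu},\qquad
y_2=\frac{(a+i\sS b,\ b-i\sN a)}{1+\nu}.
\]
The cross terms cancel in $\|y_1\|^2+\nu\|y_2\|^2$, and Lemma~\ref{lem:theta} gives
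\[
|y|^2=\frac{\nu\|a\|^2_{1/2}+\|\sS b\|^2_{1/2}+\|b\|^2_{-1/2}+\nu\|\sN a\|^2_{-1/2}}{1+\nu}\le2|w|^2 .
\]
Let $Q(y)=q(y_1)-\nu q(y_2)$. With $r=\Im\la b,a\ra-\Im\la\sN a,\sS b\ra$ we compute
\[
(1+\nu)^2q(y_1)=\nu r+\la\sS b,b\ra+\nu^2\la\sN a,a\ra,\qquad
(1+\nu)^2q(y_2)=r-\la\sS b,b\ra-\la\sN a,a\ra .
\]
Consequently
\[
Q(\cG w)=\frac{\nu\la\sN a,a\ra+\la\sS b,b\ra}{1+\nu}\ge\theta|w|^2 .
\]
On the other hand, $Q\le0$ on $\cN$ by \eqref{eq:flux}. The form $Q$ is Hermitian and satisfies $|Q(y')|\le\frac12|y'|^2$ on $Y$. For $l\in\cN$ and $\tau=|\cG w-l|$ it follows that
\[
\theta|w|^2\le Q(\cG w)-Q(l)\le\tfrac12\,|\cG w-l|\,|\cG w+l|\le\sqrt2\,\tau|w|+\tfrac12\tau^2 .
\]
Since $\theta\le1$, this implies $|w|\le2\tau/\theta$. Lemma~\ref{lem:criterion} and \eqref{eq:beta} complete the proof.
\end{proof}

The same bounds hold for the direct counterpart $\cD^\dagger$ of the GCSIE (see~\cite{DLT}), because the norm dual to $|\cdot|$ under $\omega$ is a multiple of $|\cdot|$.

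We next compare $\cS$ with the resolvent. Let $u$ solve \eqref{eq:TP} with data $(f,0)$, and let $v$ solve it with data $(0,F)$. Green's second identity in $D_1$ and in $D_2$ gives
\begin{equation}\label{eq:recip}
\int_{D_1}uF+\nu\int_{D_2}uF=-\omega(f,\gamma^1v).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\|\cdot\|_*$ be the norm of $X$ or of $X_+$, and let $1\le m\le k^{1/2}$. Suppose that all solutions of \eqref{eq:TP} with $\|f\|_*<\infty$ satisfy
\begin{equation}\label{eq:Tm}
\|\gamma^1u^1\|_*+\|\gamma^2u^2\|_*\lesssim\|f\|_*+m\big(\|u\|_{1,B'}+\|F\|_{0,B}\big).
\end{equation}
Then $\|\cS f\|_*\lesssim m^2\rho\,\|f\|_*$.
\end{lemma}

\begin{proof}
With $u,v$ as in \eqref{eq:recip}, the hypothesis gives $\|\gamma^1v\|\lesssim m\rho\|F\|_{0,B}$. By duality, $\|u\|_{0,B}\lesssim m\rho\|f\|$. Test the equations for $u^1$ and $u^2$ with $\chi^2\bar u^1$ and $\nu\chi^2\bar u^2$, where $\chi\in C_c^\infty(B)$ equals $1$ on $B'$. The boundary terms cancel when $f=0$, so
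\[
\|u\|_{1,B'}^2\lesssim\|u\|_{0,B}^2+h\|f\|\big(\|f\|+|\cS f|\big).
\]
Insert this in \eqref{eq:Tm}, use $m^2h\le1$, and absorb $|\cS f|$ into the left-hand side.
\end{proof}

\begin{corollary}\label{cor:lip}
Let $\Gamma$ be Lipschitz, let $n_1,n_2,\nu$ be fixed, and let $R$ be given by \eqref{eq:Rrot}. Then $\|\cD^{-1}\|\lesssim k\rho$. If $(\nu-1)(n_1^2-\nu n_2^2)>0$, then $\|\cD^{-1}\|\lesssim\rho$. If $D_2$ is star-shaped, $\nu>1$ and $\nu n_2^2<n_1^2$, then $\|\cD^{-1}\|\lesssim1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lip} it suffices to bound $\cS$. The first claim follows from Lemma~\ref{lem:upper} and \eqref{eq:trace}, with $m=k^{1/2}$.

For the second, choose $\mathbf Z$ with $\mathbf Z\cdot\bn$ bounded below by a positive constant. The form
\[
\cR_{n_1}(a,b)-\nu\cR_{n_2}(a,b/\nu)=\int_\Gamma(\mathbf Z\cdot\bn)\Big(\frac{\nu-1}\nu|b|^2+(\nu-1)|h\nabla_\Gamma a|^2+(n_1^2-\nu n_2^2)|a|^2\Big)
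\]
is then definite on $X_+$. Take $(a,b)=\gamma^1u^1$, so that $(a,b/\nu)=\gamma^2u^2+M^{-1}f$. Applying \eqref{eq:rellich} on both sides of $\Gamma$ yields \eqref{eq:Tm} in $X_+$ with $m=1$. Hence $\cS$ has norm $O(\rho)$ on $X_+$.

Write $\cS f=(g_1,g_2)$ and $\cS f'=(g_1',g_2')$. Since $\omega(g_j,g_j')=0$, we have $\omega(g_1,f')=\omega(f,f'-g_1')$. So the map $\cS_1:f\mapsto g_1$ satisfies $\cS_1^\dagger=I-\cS_1$, and it has norm $O(\rho)$ on the dual space $L^2\times H^{-1}_h$ as well. Interpolation gives the same bound on $X$, and $Mg_2=f-g_1$.

The last claim follows from \cite[Theorem~3.1]{MS}, which gives $\rho\lesssim1$ if $D_2$ is star-shaped, $\nu\ge1$ and $\nu n_2^2\le n_1^2$.
\end{proof}

\section{Approximations of exterior and interior solutions in the case of smooth interfaces}\label{sec:approx}

From now on $\Gamma$ is $C^\infty$. Let $\lambda=(-h^2\Delta_\Gamma)^{1/2}$ and $\la\lambda\ra=(1+\lambda^2)^{1/2}$, where $\Delta_\Gamma$ is the Laplace--Beltrami operator. We use the norms $\|a\|_s=\|\la\lambda\ra^sa\|_{L^2(\Gamma)}$, which for $s=\pm\frac12$ are uniformly equivalent to the previous ones. Put $X^s=H_h^{s+1/2}(\Gamma)\times H_h^{s-1/2}(\Gamma)$, so that $X^0=X$.

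Let $t$ be the signed distance to $\Gamma$. In a collar $\{|t|<t_0\}\Subset B'$ we have
\begin{equation}\label{eq:collar}
\Delta=\partial_t^2+\Delta_\Gamma+\eta\,\partial_t+t\Lambda(t),
\end{equation}
where $\eta$ is a smooth function and $\Lambda(t)$ is a smooth family of second order differential operators on $\Gamma$. Fix $\zeta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$.

If $L_zU=G$ off $\Gamma$ and $\gamma^1U-\gamma^2U=x$, then for integers $m\ge1$
\begin{equation}\label{eq:reg}
\|U\|_{m+1,B'}\lesssim\|U\|_{0,B}+\|G\|_{m-1,B}+h^{1/2}\|x\|_{X^m}.
\end{equation}
This is the local regularity theorem for transmission problems~\cite[Theorem~4.20]{McL}, applied on balls of radius $h$ after rescaling.

We consider two kinds of parameter $z$. If $z=n>0$, then $\Pi$ is the spectral projector of $\lambda$ onto $[n+\delta,\infty)$ for some fixed $\delta>0$. If $\Im z>0$, then $\Pi=I$. In both cases the principal square root $E_z=(\lambda^2-z^2)^{1/2}$ satisfies $\Re E_z\asymp|E_z|\asymp\la\lambda\ra$ on $\Ran\Pi$. For $\varphi\in\Ran\Pi$ define, on either side of $\Gamma$,
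\[
\cZ\varphi=\zeta(t)\,e^{-|t|E_z/h}\varphi,\qquad\text{so that}\qquad
\gamma^1\cZ\varphi=(\varphi,-E_z\varphi),\quad \gamma^2\cZ\varphi=(\varphi,E_z\varphi).
\]

\begin{lemma}\label{lem:param}
For real $r$ and integers $m\ge0$, with all norms taken off $\Gamma$,
\begin{align*}
\|\cZ\varphi\|_{L^2_tH_h^{r+1}(\Gamma)}+k\|L_z\cZ\varphi\|_{L^2_tH^r_h(\Gamma)}&\lesssim h^{1/2}\|\varphi\|_{r+1/2},\\
\|\cZ\varphi\|_{m+1,B}+k\|L_z\cZ\varphi\|_{m,B}&\lesssim h^{1/2}\|\varphi\|_{m+1/2}.
\end{align*}
\end{lemma}

\begin{proof}
The function $e^{-|t|E_z/h}\varphi$ is annihilated by $h^2\partial_t^2-\lambda^2+z^2$. By \eqref{eq:collar}, $kL_z\cZ\varphi$ is obtained by applying to this function the operator $\zeta\,(t/h)\,h^2\Lambda(t)$ and a first order operator in $h\partial_t$ with bounded smooth coefficients. Each derivative $h\partial_t$ or $h\nabla_\Gamma$ costs at most a factor $\la\lambda\ra$. Both estimates now follow by expanding $\varphi$ in eigenfunctions and using
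$\int_0^\infty(t/h)^{2p}e^{-2t\Re E_z/h}\,dt\lesssim h\la\lambda\ra^{-2p-1}$ for $p=0,1$.
\end{proof}

For $x=(a,b)$ with $x=\Pi x$, let $\cZ^\sharp x$ be $\frac12\cZ(a-E_z^{-1}b)$ in $D_1$ and $-\frac12\cZ(a+E_z^{-1}b)$ in $D_2$. Then
\begin{equation}\label{eq:lift}
\gamma^1\cZ^\sharp x=(A_z^0+\tfrac12I)x,\qquad \gamma^2\cZ^\sharp x=(A_z^0-\tfrac12I)x,\qquad
A_z^0:=-\frac12\begin{pmatrix}0&E_z^{-1}\\E_z&0\end{pmatrix}\Pi .
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $n>0$, let $L_nu=hF$ in $D_j\cap B'$, and let $\gamma^ju=(a,b)$. For integers $m\ge0$,
\[
\|\Pi b-(-1)^jE_n\Pi a\|_{m-1/2}\lesssim h^{1/2}\big(\|u\|_{m,B'}+\|F\|_{m,B'}\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\Ran\Pi$ be smooth. Green's identity and Lemma~\ref{lem:param} with $r=-m$ give
\[
h\,|\omega(\gamma^ju,\gamma^j\cZ\varphi)|=\Big|\int_{D_j}\big(u\,L_n\cZ\varphi-hF\,\cZ\varphi\big)\Big|
\lesssim h^{3/2}\big(\|u\|_{m,B'}+\|F\|_{m,B'}\big)\|\varphi\|_{1/2-m}.
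\]
Since $\omega(\gamma^ju,\gamma^j\cZ\varphi)=-\int_\Gamma(\Pi b-(-1)^jE_n\Pi a)\varphi$, the claim follows by duality.
\end{proof}

The next estimate is linear, not quadratic, in the one-sided Cauchy data. This feature will give the lower bound for $\cD^{-1}$.

\begin{lemma}\label{lem:morawetz}
Let $n>0$. Let $U$ be outgoing and locally $H^1$ up to $\Gamma$ on each side, with $L_nU=hF$ off $\Gamma$ and $F\in L^2(B)$. If $x=\gamma^1U-\gamma^2U$, then for $j=1,2$
\[
\|U\|_{1,B}^2\lesssim\|x\|\big(\|x\|+\|\gamma^jU\|\big)+\|F\|_{0,B}^2 .
\]
In particular, a solution on one side only, extended by zero, satisfies $\|u\|_{1,B}\lesssim\|\gamma^ju\|+\|F\|_{0,B}$.
\end{lemma}

\begin{proof}
Subtracting $\cZ^\sharp\Pi x$ from $U$ changes $U$, $F$ and $\gamma^jU$ by $O(\|x\|)$ in the norms that appear, by Lemma~\ref{lem:param} and \eqref{eq:lift}. It replaces $x$ by $(I-\Pi)x$. We may therefore assume that $\|x\|_{X^1}\lesssim\|x\|$. Then $U$ is $H^2$ up to $\Gamma$ on each side.

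Let $\overline B\subset\{|\br|<r_0\}$ and set $\mathcal MU=\br\cdot h\nabla U-inr_0U+h\frac{d-1}2U$. Morawetz's identity reads
\[
|h\nabla U|^2+n^2|U|^2=\operatorname{div}\mathbf Q-2\Re(F\,\overline{\mathcal MU}),\qquad
\mathbf Q=2\Re(\overline{\mathcal MU}\,h\nabla U)+(n^2|U|^2-|h\nabla U|^2)\,\br .
\]
For an outgoing solution, the flux of $\mathbf Q$ out of the sphere $|\br|=r_0$ is nonpositive; see \cite[Lemma~2.1]{CM} and, for all $d$, \cite[\S4]{MS}.

On each side of $\Gamma$, $\mathbf Q\cdot\bn$ is the same Hermitian form, with bounded smooth coefficients, in $(a,h\nabla_\Gamma a,b)$, where $(a,b)$ are the Cauchy data on that side. Its jump is thus a pairing of $x$ with $\gamma^1U+\gamma^2U$. By the duality of $H_h^{1/2}$ and $H_h^{-1/2}$, the integral of the jump is $O(\|x\|_{X^1}\|\gamma^1U+\gamma^2U\|)$. Integrate the identity over $\{|\br|<r_0\}\setminus\Gamma$ and absorb $\mathcal MU$ into the left-hand side.
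\end{proof}

We also need the structure of the layer operators at high tangential frequencies. Results of this kind appear in~\cite[\S4]{GMS}; we derive the form that we use.

\begin{lemma}\label{lem:symbol}
Let $s\in\mathbb R$. If $\Im z>0$, then $\|A_{kz}-A^0_z\|_{X^s\to X^{s+1}}\lesssim h$. If $n>0$, then $\|A_{kn}\|_{X^s\to X^s}\lesssim k$ and
\[
\|(A_{kn}-A_n^0)\Pi\|_{X^s\to X^{s+1}}+\|\Pi(A_{kn}-A_n^0)\|_{X^s\to X^{s+1}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
We have $A^\dagger=-A$, $(A^0)^\dagger=-A^0$ and $\Pi^\dagger=\Pi$. By transposition and interpolation it suffices to consider integers $s\ge0$. Let $\|x\|_{X^s}=1$.

The function $e=V_{kz}\Pi x-\cZ^\sharp\Pi x$ has no jump across $\Gamma$. By Lemma~\ref{lem:param}, $L_ze$ is supported in the collar and $\|L_ze\|_{s,B}\lesssim h^{3/2}$. If $\Im z>0$, the Fourier transform gives $\|e\|_{0,B}\lesssim h^{3/2}$. If $z=n$, Lemma~\ref{lem:morawetz} with zero jump gives $\|e\|_{0,B}\lesssim h^{1/2}$. By \eqref{eq:reg}, the same bounds hold for $\|e\|_{s+2,B'}$. Taking traces costs $h^{-1/2}$, and $\gamma^1e=(A_{kz}-A_z^0)\Pi x$. This proves the claims about $(A-A^0)\Pi$.

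Now let $U=V_{kn}x$. Lemma~\ref{lem:morawetz} and \eqref{eq:trace} give $\|U\|_{1,B}^2\lesssim1+k^{1/2}\|U\|_{1,B}$. Together with \eqref{eq:reg}, this yields $\|U\|_{s+1,B'}\lesssim k^{1/2}$. Taking traces, $\|A_{kn}x\|_{X^s}\lesssim k$. Write $\gamma^jU=(a_j,b_j)$. Lemma~\ref{lem:elliptic} with $m=s+1$ shows that $\Pi b_1+E_n\Pi a_1$ and $\Pi b_2-E_n\Pi a_2$ are $O(1)$ in $H_h^{s+1/2}$. Add and subtract these two relations, and use $\gamma^1U-\gamma^2U=x$ and $\gamma^1U+\gamma^2U=2A_{kn}x$. This gives the bound for $\Pi(A_{kn}-A_n^0)$.
\end{proof}

\section{Estimates of the Cauchy data in the case of distinct wave speeds}\label{sec:cauchy}

A wave that grazes $\Gamma$ can have a trace much larger than its norm in the volume. When $n_1\ne n_2$, a wave cannot graze on both sides at the same tangential frequency. As a result, the factor $k^{1/2}$ in \eqref{eq:trace} disappears for transmission problems.

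\begin{lemma}\label{lem:transtrace}
If $n_1\ne n_2$, every solution of \eqref{eq:TP} satisfies
\[
\|\gamma^1u^1\|+\|\gamma^2u^2\|\lesssim\cE:=\|f\|+\|u\|_{1,B'}+\|F\|_{0,B}.
\]
\end{lemma}

\begin{proof}
Write $\gamma^ju^j=(a_j,b_j)$. Let $\psi=\psi(\lambda)$, where $\psi\in C_c^\infty([0,\infty))$ takes values in $[0,1]$ and is constant near $0$. This is a semiclassical pseudodifferential operator of order $-\infty$~\cite[Theorem~14.9]{Zw}, so $[\psi,h^2\Lambda(t)]=O(h)$ on $L^2(\Gamma)$. By \eqref{eq:collar}, $v=\zeta\psi u^j$ satisfies $\|v\|_{1,B'}+k\|L_{n_j}v\|_{0,B'}\lesssim\cE$. Apply \eqref{eq:rellich} to $v$, with $\mathbf Z=\bn$ on $\Gamma$, to obtain
\begin{equation}\label{eq:microrellich}
\Big|\,\|\psi b_j\|_0^2+\big\la(n_j^2-\lambda^2)\psi a_j,\psi a_j\big\ra\Big|\le C_\psi\cE^2 .
\end{equation}
Let $\{p,p'\}=\{1,2\}$ with $n_p>n_{p'}$, and let $0<\delta\le(n_p-n_{p'})/4$. By the transmission condition it suffices to estimate the data on one side in each of three spectral ranges.

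(i) $\lambda\le n_p-\delta$. Take $\psi=1$ on this range and $\psi=0$ for $\lambda\ge n_p-\delta/2$. For $j=p$ the form in \eqref{eq:microrellich} is positive definite, so $\|\psi a_p\|_0+\|\psi b_p\|_0\le C_\delta\cE$.

(ii) $|\lambda-n_p|\le\delta$. Take $\psi=1$ on this range and $\psi=0$ for $|\lambda-n_p|\ge2\delta$. Then \eqref{eq:microrellich} gives
\[
\|\psi b_p\|_0\le C\delta^{1/2}\|\psi a_p\|_0+C_\delta\cE .
\]
The support of $\psi$ lies in $\lambda\ge(n_1+n_2)/2>n_{p'}$. Lemma~\ref{lem:elliptic} on the side $p'$, with $m=0$, therefore gives $\|\psi a_{p'}\|_0\le C\|\psi b_{p'}\|_0+C\cE$. By the transmission condition,
\[
\|\psi a_p\|_0\le C\|\psi b_p\|_0+C\cE .
\]
The constants $C$ do not depend on $\delta$. Fixing $\delta$ small enough, we get $\|\psi a_p\|_0+\|\psi b_p\|_0\lesssim\cE$.

(iii) $\lambda\ge n_p+\delta$. Let $\Pi$ project onto this range. By Lemma~\ref{lem:elliptic}, both $\Pi b_1+E_{n_1}\Pi a_1$ and $\Pi b_2-E_{n_2}\Pi a_2$ are $O(\cE)$ in $H_h^{-1/2}$. The transmission condition gives $\|(E_{n_1}+\nu E_{n_2})\Pi a_1\|_{-1/2}\lesssim\cE$. Hence $\|\Pi a_1\|_{1/2}+\|\Pi b_1\|_{-1/2}\lesssim\cE$.
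\end{proof}

\begin{lemma}\label{lem:equiv}
If $n_1\ne n_2$, then $\rho\asymp\|\cS\|\lesssim1+\beta$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:transtrace} and~\ref{lem:upper} give $\|\cS\|\lesssim\rho$. Conversely, let $u,v$ be as in \eqref{eq:recip}. Lemma~\ref{lem:morawetz} on each side gives $\|u\|_{0,B}\lesssim\|\cS\|\,\|f\|$. By \eqref{eq:recip} and duality, $\|\gamma^1v\|\lesssim\|\cS\|\,\|F\|_{0,B}$, and the same holds for $\gamma^2v=M^{-1}\gamma^1v$. A second application of Lemma~\ref{lem:morawetz} gives $\rho\lesssim1+\|\cS\|$. Finally $\|\cS\|\gtrsim1$, because $f=g_1+Mg_2$ for $g=\cS f$.

Now let $\cT y=f$, let $g=\cS f$, and consider the potentials $U^j=V_jy_j$ on both sides of $\Gamma$. The jump of $U^j$ is $y_j$, and $\gamma^jU^j=\pm g_j$ by \eqref{eq:TS}. Lemma~\ref{lem:morawetz} gives $\|U^j\|_{1,B}^2\lesssim|y|(|y|+|g|)$. Applying Lemma~\ref{lem:transtrace} to $(U^1|_{D_1},U^2|_{D_2})$, we obtain
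\[
|g|\lesssim|f|+|y|^{1/2}(|y|+|g|)^{1/2}.
\]
Hence $|g|\lesssim|f|+|y|$, and we take the infimum over $y$.
\end{proof}

\section{Sharp stability of the Generalized Combined Source Integral Equations}\label{sec:main}

In \eqref{eq:Rorig} we now take
\begin{equation}\label{eq:kappa}
\kappa_1=kz,\qquad\kappa_2=i\varepsilon k,\qquad\text{with fixed }\Re z,\ \Im z,\ \varepsilon>0 .
\end{equation}
Put $E=E_z$ and $\mu=1$ in this case. For \eqref{eq:Rrot} put $E=-i\la\lambda\ra$ and $\mu=i$. In both cases Lemma~\ref{lem:symbol} gives, for all $s$,
\begin{equation}\label{eq:R0}
\|R-R^0\|_{X^s\to X^{s+1}}\lesssim h,\qquad
R^0=\frac1{1+\nu}\begin{pmatrix}\nu&-E^{-1}\\-\nu E&1\end{pmatrix}.
\end{equation}
In particular $\|\cG\|\lesssim1$. The operator $\cG^0$ associated with $R^0$ is
\begin{equation}\label{eq:G0}
\cG^0(a,b)=\big((\varphi_1,-E\varphi_1),(\varphi_2,E\varphi_2)\big),\qquad
\varphi_1=\frac{\nu a-E^{-1}b}{1+\nu},\quad\varphi_2=\frac{a+E^{-1}b}{1+\nu}.
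\end{equation}
In this section $\Pi$ projects onto $\lambda\ge1+\max(n_1,n_2)$, and $C_\mu=\frac12\diag(1+\bar\mu,1+\mu)$.

\begin{lemma}\label{lem:second}
For every $s$, the operator $\cD-C_\mu$ maps $X^s$ continuously to $X^{s+1}$. The operators $(\cD-C_\mu)\Pi$ and $\Pi(\cD-C_\mu)$ do so with norm $O(1)$.
\end{lemma}

\begin{proof}
Define $\cT^0$ like $\cT$, with $A^0_{n_j}$ in place of $A_j$. Lemma~\ref{lem:symbol} and \eqref{eq:R0} show that $(\cD-\cT^0\cG^0)\Pi$ and $\Pi(\cD-\cT^0\cG^0)$ are $O(1)$ from $X^s$ to $X^{s+1}$. In the first of these, the bound $O(k)$ for $\cT$ is compensated by the factor $h$ in \eqref{eq:R0}. On $\Ran\Pi$,
\[
\cT^0\cG^0(a,b)=\tfrac12\big(1+EE_{n_1}^{-1}\big)(\varphi_1,-E_{n_1}\varphi_1)+\tfrac12\big(1+EE_{n_2}^{-1}\big)(\varphi_2,\nu E_{n_2}\varphi_2).
\]
Here $E_{n_j}=\lambda+O(\lambda^{-1})$ and $E=\bar\mu\lambda+O(\lambda^{-1})$. Since $\varphi_1+\varphi_2=a$ and $\nu\varphi_2-\varphi_1=E^{-1}b$, the leading term is $C_\mu(a,b)$, and the remainder is smoother by two orders. Finally, $I-\Pi$ is smoothing.
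\end{proof}

Thus on smooth interfaces \eqref{eq:Rrot} also leads to equations of the second kind on $X^s$, after the two rows are divided by $(1-i)/2$ and $(1+i)/2$.

\begin{lemma}\label{lem:orig}
For the regularizing operators \eqref{eq:Rorig}, \eqref{eq:kappa} there is $k_0$ such that \eqref{eq:apriori} holds for $k\ge k_0$, with $c$ independent of $k$.
\end{lemma}

\begin{proof}
Let $l=(l_1,l_2)\in\cN$, $l_j=(a_j,b_j)$, and $\tau=|\cG w-l|$. By \eqref{eq:R0} and \eqref{eq:G0}, the functions $r_1=b_1+Ea_1$ and $r_2=b_2-Ea_2$ satisfy
\[
\|r_j\|_{-1/2}\lesssim\tau+h|w| .
\]
Since $\Im z^2>0$, the function $-\Im E$ of $\lambda$ is positive, and it is bounded below on bounded sets. By \eqref{eq:flux}, $q(l_1)=0$ and $q(l_2)\ge0$. In both cases this gives $\la-(\Im E)a_j,a_j\ra\le|\la r_j,a_j\ra|$, whence
\[
\|(I-\Pi)a_j\|_{1/2}^2\lesssim\|r_j\|_{-1/2}\|a_j\|_{1/2}.
\]

Next, $l_1$ consists of interior Cauchy data for the wavenumber $k_1$, and $l_2$ of outgoing exterior Cauchy data for $k_2$. By Lemmas~\ref{lem:elliptic} and~\ref{lem:morawetz}, $\Pi b_j+(-1)^jE_{n_j}\Pi a_j$ is $O(h^{1/2}\|l_j\|)$ in $H_h^{-1/2}$. Eliminating $b_j$, we get
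\[
\|\Pi a_j\|_{1/2}\lesssim\|(E+E_{n_j})\Pi a_j\|_{-1/2}\lesssim\|r_j\|_{-1/2}+h^{1/2}\|l_j\| .
\]
Also $\|l_j\|\lesssim\|a_j\|_{1/2}+\|r_j\|_{-1/2}$. For small $h$ these three inequalities imply $\|l_j\|\lesssim\|r_j\|_{-1/2}$. Since $w=(\cG w)_1+M(\cG w)_2$, we conclude that $|w|\lesssim\tau+|l|\lesssim\tau+h|w|$. The last term is absorbed when $h$ is small.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\Gamma$ be smooth. Fix $\nu>0$ and distinct $n_1,n_2>0$, and let $k_j=kn_j$. Let $\cD$ be the GCSIE operator associated either with \eqref{eq:Rorig}, \eqref{eq:kappa}, for $k\ge k_0$, or with \eqref{eq:Rrot}, for $k\ge1$. Then:
\begin{enumerate}
\item For every $s\in\mathbb R$, the operator $\cD$ is invertible on $\cH=H_h^s(\Gamma)\times H_h^{s-1}(\Gamma)$ and on $\cH=H_h^s(\Gamma)\times H_h^s(\Gamma)$. In both cases
\[
\|\cD^{-1}\|_{\cH\to\cH}\asymp\|\cS\|\asymp\rho(k).
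\]
\item On $X$ we have $\|\cD\|\asymp\|A_1\|+\|A_2\|\gtrsim k^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{eq:Rrot}, Lemma~\ref{lem:second} shows that $(1-i)/2$ belongs to the spectrum of $\cD$ on $X$. Hence $\|\cD^{-1}\|\ge\sqrt2$, and Theorem~\ref{thm:lip} gives $\beta\gtrsim1$. Lemma~\ref{lem:equiv} and \eqref{eq:beta} now give $\beta\asymp\|\cS\|\asymp\rho$. These three quantities do not depend on $R$.

For all the regularizing operators in the statement, Lemma~\ref{lem:criterion} applies with $c+\|\cG\|\lesssim1$, by Lemma~\ref{lem:orig} and the proof of Theorem~\ref{thm:lip}. This proves part~1 for $\cH=X$. It also gives $\|\cD\|\asymp\|\cT\|\asymp\|A_1\|+\|A_2\|$.

We pass to the other spaces; compare \cite[Lemma~4.6]{GRS}. Each $\cH$ satisfies $X^{\sigma+1}\subset\cH\subset X^\sigma$ with $\sigma=s-\frac12$. Write $C_\mu^{-1}\cD=I-\Phi$. By Lemma~\ref{lem:second}, $\Phi$ is compact on each $X^\sigma$ and the kernel of $I-\Phi$ consists of smooth functions. Hence $G=(I-\Phi)^{-1}=I+\Phi G$ exists on each $X^\sigma$ and each $\cH$. Since $\Phi^2$ is compact on $\cH$, the point $1$ lies in the spectrum of $G$, and $\|G\|_{\cH\to\cH}\ge1$.

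The operators $J=I-\Pi+\Phi\Pi$ and $J'=I-\Pi+\Pi\Phi$ are $O(1)$ from $X^\sigma$ to $X^{\sigma+1}$ for every $\sigma$, and hence $O(1)$ on each $\cH$. Iterating the identities $G=\Pi+GJ=\Pi+J'G$ gives
\[
G=\sum_{l=0}^{m-1}\big(\Pi J^l+(J')^l\Pi J^m\big)+(J')^mGJ^m .
\]
Given two of the spaces, $\cH$ and $\cH'$, choose $m$ so large that $J^m:\cH\to\cH'$ and $(J')^m:\cH'\to\cH$ are $O(1)$. Then $\|G\|_{\cH\to\cH}\lesssim1+\|G\|_{\cH'\to\cH'}$. By symmetry all these norms are comparable, which proves part~1.

The lower bound in part~2 is the known bound for the single layer operator (see~\cite{HT}), and we recall the example behind it. For a constant $c_d>0$,
\[
\Im\la S_{k_1}\varphi,\varphi\ra=c_dk_1^{d-2}\int_{|\xi|=1}\Big|\int_\Gamma\varphi(\br)e^{-ik_1\xi\cdot\br}\Big|^2d\xi .
\]
Let $\xi_0$ be a unit tangent vector at $\br_0\in\Gamma$. Let $\Sigma\subset\Gamma$ be a patch at $\br_0$ of length $\epsilon k^{-1/3}$ along $\xi_0$ and $\epsilon k^{-2/3}$ in the other tangential directions. Take $\varphi=e^{ik_1\xi_0\cdot\br}\mathbf 1_\Sigma$. For $|\xi-\xi_0|\le k^{-1/3}$, the phase $k_1(\xi-\xi_0)\cdot(\br-\br_0)$ is $O(\epsilon)$ on $\Sigma$. For a small fixed $\epsilon$ we obtain
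\[
\|S_{k_1}\|_{L^2\to L^2}\gtrsim k^{d-2}\,k^{-(d-1)/3}\,|\Sigma|\asymp k^{-2/3}.
\]
Therefore $\|A_1\|\gtrsim k\|S_{k_1}\|_{L^2\to L^2}\gtrsim k^{1/3}$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, $\|\cD^{-1}\|_{\cH\to\cH}\asymp1$ for large $k$ in each of the following cases:
\begin{enumerate}
\item $D_2$ is star-shaped, $\nu\ge1$ and $\nu n_2^2\le n_1^2$;
\item $D_2$ is convex with strictly positive curvature and $n_2<n_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound $\rho\lesssim1$ is \cite[Theorem~3.1]{MS} in the first case. In the second it is due to Cardoso, Popov and Vodev~\cite{CPV}; see \cite[\S3.3]{MS} for this form of their result.
\end{proof}

In the second case with $\nu=1$, the inverse of the classical first kind operator grows faster than any power of $k$ along a sequence of frequencies~\cite{HMS}.

\begin{remark}
The hypothesis $n_1\ne n_2$ is needed for $\|\cD^{-1}\|\asymp\|\cS\|$. If $n_1=n_2$ and $\nu=1$, then $\cT(f,f)=f$, so $\|\cD^{-1}\|\lesssim\beta\le2$. However, $\cS f=(P_1^+f,P_1^-f)$, so $\|\cS\|\gtrsim k^{1/3}$.
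\end{remark}

\begin{remark}
The growth of $\|\cD\|$ is not caused by a poor choice within this class of regularizing operators. For any uniformly bounded family $R$ that satisfies the hypotheses of Lemma~\ref{lem:criterion} with $c\lesssim1$, the proof above shows that the condition number on $X$ is comparable to $(\|A_1\|+\|A_2\|)\rho$. It is therefore at least of order $k^{1/3}\rho$.
\end{remark}

\section{Conclusions}

On smooth interfaces between media with different wave speeds, the inverse of the GCSIE operator of~\cite{BDLT} has exactly the size of the normalized physical resolvent. With the regularizing operator \eqref{eq:Rrot}, the GCSIE are at least as stable as the transmission problem on every Lipschitz interface, uniformly in the wavenumbers and the density ratio. In both cases a square system has the protection against spurious quasi-resonances that was obtained in~\cite{HMS} by augmentation.

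Some questions remain. On nonsmooth interfaces we have not proved the uniform bound for the original operators \eqref{eq:Rorig}, we do not claim that the equations are of the second kind, and we do not know whether the factor $k$ in Corollary~\ref{cor:lip} is necessary. Our estimates also do not cover choices of $\kappa_1$ with $\Im\kappa_1=o(k)$.

\end{document}
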